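\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathcal P}
\newcommand{\ho}{\mathring h}

\title[Stable spacelike capillary hypersurfaces]
{A short proof of the rigidity of stable spacelike capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Ma and Yang proved that a compact stable spacelike capillary hypersurface in de~Sitter or Minkowski space is totally umbilical if its support is totally umbilical with nonnegative curvature. We give a short, self-contained proof. In de~Sitter space we use one bivector-valued test function, the wedge product of an extension of the conormal with the Laplacian of the position vector. It handles round and horospherical supports together. In Minkowski space, an argument of Gao for graphs applies to immersions and does not use stability.
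\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. Let $M$ be either Minkowski space $\LL=\R^{n,1}$, of curvature $c=0$, or de~Sitter space $\{\inn xx=1\}\subset\LL=\R^{n+1,1}$, of curvature $c=1$. Let $\PP\subset M$ be a spacelike hypersurface, and let $x\colon\Sigma^n\to M$ be a smooth spacelike immersion of a compact manifold with $x(\partial\Sigma)\subset\PP$. Write $\nu$ and $N$ for the future unit normals of $\Sigma$ and $\PP$.

The immersion is \emph{capillary} if its mean curvature is constant and $\inn\nu N=-\cosh\gamma$ on $\partial\Sigma$ for a constant $\gamma>0$. Equivalently, it is critical for $\mathcal E=\mathcal A-\cosh\gamma\,\mathcal W$ under volume-preserving variations that keep the boundary on $\PP$. Here $\mathcal A$ is the area and $\mathcal W$ is the signed wetted area. It is \emph{stable} if $\mathcal E''(0)\le0$ for all such variations.

\begin{theorem}[{Ma--Ma--Yang \cite[Theorem 1.1]{MMY}}]
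Let $\PP\subset M$ be a connected spacelike totally umbilical hypersurface with nonnegative intrinsic sectional curvature. Let $\Sigma^n$, $n\ge 2$, be a compact connected spacelike capillary hypersurface with nonempty boundary on $\PP$ and contact angle $\gamma>0$. If $\Sigma$ is stable, then it is totally umbilical.
\end{theorem}

\subsection*{Previous proofs}
To our knowledge, the only proof of the full theorem is the one in \cite{MMY}, which follows the Riemannian method of Wang--Xia \cite{WX} and Guo--Wang--Xia \cite{GWX}. It builds Killing and conformal Killing fields in a light-cone model, derives a Minkowski formula from them, and checks the Jacobi and Robin equations for the resulting test functions term by term. It then treats round, horospherical and flat supports separately. The horospherical case needs a further cancellation, proved with a flux formula, the mean curvature of $\partial\Sigma$ in $\PP$, and a second Minkowski formula on $\partial\Sigma$.

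For graphs over a hyperplane in Minkowski space, Gao \cite{Gao} had proved the conclusion without stability, by Weinberger's method \cite{Wei}. See \cite{CDXY} for an extension to curvature quotients.

\subsection*{What is new}
The contribution of this note is the de~Sitter argument in Section~\ref{sec:dS}. It rests on two observations.
\begin{enumerate}
\item A combination $Z$ of $x$, $\nu$ and a constant vector is parallel to the conormal along $\partial\Sigma$ and satisfies the Robin condition. The bivector $F=-\frac1n Z\wedge\Delta x$ therefore has mean zero and satisfies the Robin condition, in both cases because parallel vectors have zero wedge product.
\item Stability gives a sign to $\int\inn F{JF}$, where $J$ is the Jacobi operator, although the inner product on bivectors is indefinite. The reason is the same for round and horospherical supports.
\end{enumerate}
These replace the light-cone model, the conformal Killing fields and their identities, and the entire horospherical computation.

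The de~Sitter test functions of \cite{MMY} occur among the components of $F$. The gain comes from the factorization of $F$ and from using all its components. The auxiliary function $\Phi$ below is not new: up to normalization it appears in \cite{Gao,MMY}, and such a function was used with stability in \cite{WX}. Section~\ref{sec:Mink} is Gao's argument, with the remark that it needs no global graph. We use no result of these papers. The proof needs only the structure equations of a hypersurface, the first variations of area and mean curvature, the divergence theorem and the weak maximum principle.

\section{Setup}

We regard $x$ and $\nu$ as $\LL$-valued functions on $\Sigma$. Let $S=d\nu$ be the shape operator and $h=\inn{S\,\cdot}{\cdot}$. Write $H=\operatorname{tr}S=n\sigma$ and $\ho=h-\sigma g$, so that $|\ho|^2=|h|^2-n\sigma^2$. The Gauss formula $\nabla^2x=h\,\nu-c\,g\,x$, the Codazzi equation and the constancy of $H$ give
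\begin{equation}\label{eq:lap}
\Delta x=n\sigma\nu-cn\,x,\qquad \Delta\nu=|h|^2\nu-cn\sigma\,x.
\end{equation}
Let $\mu$ be the outward unit conormal of $\partial\Sigma$ in $\Sigma$. Then $N=\cosh\gamma\,\nu-\ell\mu$ on $\partial\Sigma$, where $\ell=\pm\sinh\gamma\ne0$. The convention in \cite{MMY} is $\ell=\sinh\gamma$; the sign plays no role here.

\subsection*{The support}
Let $\xi$ be the position vector of $\PP$. Umbilicity says $dN=\kappa\,d\xi$, and $\kappa$ is constant by the Codazzi equation. Hence $a=\kappa\xi-N$ is a constant vector. By the Gauss equation, $\PP$ has curvature $c-\kappa^2$, so $\kappa^2\le c$. If $c=0$, then $\kappa=0$, and we put the origin on $\PP$. In both cases $\inn a\xi=\kappa$ on $\PP$, and
\begin{equation}\label{eq:causal}
a\neq0,\qquad \inn aa=\kappa^2-1\le0.
\end{equation}
On $\Sigma$ define
\[
s=\inn ax,\qquad u=\inn a\nu,\qquad Z=a-\kappa x+\cosh\gamma\,\nu .
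\]
Along $\partial\Sigma$ we have $a=\kappa x-\cosh\gamma\,\nu+\ell\mu$, and so
\begin{equation}\label{eq:bdry}
s=\kappa,\qquad u=\cosh\gamma,\qquad Z=\nabla s=\ell\mu,\qquad S\mu=h(\mu,\mu)\mu
\qquad\text{on }\partial\Sigma .
\end{equation}
The last identity holds because $u$ is constant on $\partial\Sigma$, so that $\nabla u=S\nabla s=\ell S\mu$ is parallel to $\mu$.

\subsection*{The auxiliary function}
The space $\nu^\perp\subset\LL$ is positive definite, so by \eqref{eq:causal} it never contains $a$. Thus $u$ has no zero. Since $\Sigma$ is connected and $u>0$ on $\partial\Sigma$, we have $u>0$ everywhere. Put
\[
\Phi=u-\cosh\gamma-\sigma(s-\kappa).
\]
By \eqref{eq:lap} and \eqref{eq:bdry},
\begin{equation}\label{eq:Phi}
\Delta\Phi=|\ho|^2u\quad\text{in }\Sigma,\qquad \Phi=0\quad\text{on }\partial\Sigma .
\end{equation}
\emph{To prove the theorem, it therefore suffices to show that $\Phi$ is constant.}

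\subsection*{Stability}
Put
\[
J=\Delta-|h|^2+cn,\qquad q=\frac{\cosh\gamma\,h(\mu,\mu)-\kappa}{\ell}.
\]
Call $f\in C^\infty(\Sigma)$ a \emph{test function} if $\int_\Sigma f=0$ and $\partial_\mu f=qf$ on $\partial\Sigma$. By Green's formula, $Q(f_1,f_2)=\int_\Sigma f_1Jf_2$ is a symmetric bilinear form on the space of test functions.

\begin{lemma}\label{lem:stab}
If $\Sigma$ is stable, then $Q(f,f)\le0$ for every test function $f$.
\end{lemma}

This is the usual stability inequality. For completeness we derive it in Section~\ref{sec:stab}.

\section{Proof in de Sitter space}\label{sec:dS}

Let $c=1$. Define $W\colon\Sigma\to\LL$ and $F\colon\Sigma\to\Lambda^2\LL$ by
\[
W=x-\sigma\nu=-\tfrac1n\Delta x,\qquad F=Z\wedge W .
\]

\begin{lemma}\label{lem:F}
Every component of $F$ is a test function, and $JF=-|\ho|^2\,a\wedge x$.
\end{lemma}

\begin{proof}
At a given point, let $e_1,\dots,e_n$ be an orthonormal basis of principal directions. The derivatives of $x$, $\nu$, $Z$ and $W$ in the direction $e_i$ are all multiples of $e_i$.

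\emph{Mean value.} The one-form $Z\wedge dx$ has divergence $\sum_i\partial_{e_i}Z\wedge e_i+Z\wedge\Delta x=-nF$. Hence, by \eqref{eq:bdry},
\[
-n\int_\Sigma F=\int_{\partial\Sigma}Z\wedge\mu=0 .
\]

\emph{Boundary condition.} On $\partial\Sigma$, \eqref{eq:bdry} gives $\partial_\mu Z=(\cosh\gamma\,h(\mu,\mu)-\kappa)\mu=qZ$. Both $Z$ and $\partial_\mu W$ are multiples of $\mu$ there. Hence
\[
\partial_\mu F=qZ\wedge W+Z\wedge\partial_\mu W=qF .
\]

\emph{Jacobi operator.} Expanding the product gives $F=a\wedge W+(\kappa\sigma-\cosh\gamma)\,x\wedge\nu$. By \eqref{eq:lap},
\[
\Delta(x\wedge\nu)=\Delta x\wedge\nu+2\sum_i e_i\wedge Se_i+x\wedge\Delta\nu=(|h|^2-n)\,x\wedge\nu,
\]
so $J(x\wedge\nu)=0$. Also by \eqref{eq:lap},
\[
JW=(n\sigma\nu-|h|^2x)-\sigma(n\nu-n\sigma x)=-|\ho|^2x. \qedhere
\]
\end{proof}

Give $\Lambda^2\LL$ the indefinite inner product
\[
\inn{v\wedge w}{v'\wedge w'}=\inn v{v'}\inn w{w'}-\inn v{w'}\inn w{v'} .
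\]
Then
\begin{equation}\label{eq:gram}
\inn{a\wedge v}{a\wedge v}\le0\qquad\text{for all }v\in\LL .
\end{equation}
Indeed, if this Gram determinant were positive, $a$ and $v$ would span a definite plane. That plane cannot be positive definite, by \eqref{eq:causal}, and a Lorentzian space has no negative definite plane.

\begin{lemma}\label{lem:sign}
If $\Sigma$ is stable, then $\int_\Sigma\inn F{JF}\ge0$.
\end{lemma}

\begin{proof}
The components of $F$ span a finite-dimensional space of test functions. Choose a basis $f_1,\dots,f_m$ of this space that diagonalizes $Q$, and put $\lambda_j=Q(f_j,f_j)$. By Lemma~\ref{lem:stab}, $\lambda_j\le0$. Write $F=\sum_jf_j\,\omega_j$ with constant bivectors $\omega_j$. By Lemma~\ref{lem:F},
\[
\lambda_j\omega_j=\int_\Sigma f_j\,JF=-a\wedge\int_\Sigma f_j|\ho|^2x .
\]
So for each $j$, either $\lambda_j=0$, or $\inn{\omega_j}{\omega_j}\le0$ by \eqref{eq:gram}. Therefore
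\[
\int_\Sigma\inn F{JF}=\sum_j\lambda_j\inn{\omega_j}{\omega_j}\ge0. \qedhere
\]
\end{proof}

It remains to compute this integral. The orthogonal decomposition $a=\nabla s+sx-u\nu$ gives $\inn aa=|\nabla s|^2+s^2-u^2$. Since $\inn Wx=1$,
\begin{align*}
\inn F{a\wedge x}&=\inn Za-\inn Zx\inn Wa\\
&=\inn aa-\kappa s+u\cosh\gamma-(s-\kappa)(s-\sigma u)\\
&=\inn aa-s^2+u(u-\Phi)\\
&=|\nabla s|^2-u\Phi .
\end{align*}
Lemmas~\ref{lem:F} and~\ref{lem:sign}, together with \eqref{eq:Phi}, now give
\[
0\le\int_\Sigma\inn F{JF}
=\int_\Sigma\bigl(\Phi\Delta\Phi-|\ho|^2|\nabla s|^2\bigr)
\le-\int_\Sigma|\nabla\Phi|^2 .
\]
Thus $\Phi$ is constant, which proves the theorem for $c=1$. \qed

\section{Proof in Minkowski space}\label{sec:Mink}

Let $c=0$, so that $\kappa=0$ and $a=-N$. We follow \cite{Gao}, and do not use stability. Split $\LL=\R^n\times\R$ orthogonally with $N=(0,1)$. Then $x=(y,s)$ and $\nu=(p,u)$ for some maps $y,p\colon\Sigma\to\R^n$.

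Since $\Sigma$ is spacelike, $y$ is an immersion. It therefore defines a flat metric $|dy|^2$ and global vector fields $\partial_i=\partial/\partial y_i$ on $\Sigma$. We sum over repeated indices. The first $n$ components of $\partial_i\nu=S_i^j\,\partial_jx$ say that $S_i^j=\partial_ip_j$. The trace and the last component then give
\[
\partial_jp_j=H,\qquad \partial_iu=\partial_ip_j\,\partial_js .
\]
Since $H$ is constant, it follows that
\[
\partial_j\bigl[(u-\cosh\gamma)\,y_j-s\,y_i\,\partial_ip_j\bigr]
=n(u-\cosh\gamma)-Hs=n\Phi .
\]
The bracket vanishes on $\partial\Sigma$ by \eqref{eq:bdry}. The divergence theorem for the flat metric gives $\int_\Sigma\Phi\,dy=0$. But $\Phi\le0$ by \eqref{eq:Phi} and the maximum principle. Hence $\Phi\equiv0$, which proves the theorem for $c=0$. \qed

\section{The stability inequality}\label{sec:stab}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $f$ be a test function. We first realize it as the normal speed of a volume-preserving variation, by a standard construction (compare \cite[Proposition~2.1]{AS}). By \eqref{eq:bdry}, the field $T=\nu-(\cosh\gamma/\sinh^2\gamma)\nabla s$ is tangent to $\PP$ along $\partial\Sigma$. Let $\exp$ be the exponential map of an auxiliary Riemannian metric on $M$ for which $\PP$ is totally geodesic near $x(\partial\Sigma)$. Set
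\[
x_t=\exp_x\bigl((tf+r(t))\,T\bigr),\qquad r(0)=0 .
\]
For small $t$ these are spacelike immersions with boundary on $\PP$. Put $Y_t=\partial_tx_t$ and $f_t=-\inn{Y_t}{\nu_t}$. Volume is preserved when $\int_{\Sigma_t}f_t=0$ for all $t$. This is an ordinary differential equation $\alpha(t,r)+\beta(t,r)\,r'=0$, with $\alpha(0,0)=\int_\Sigma f=0$ and $\beta(0,0)=|\Sigma|>0$. Its solution has $r'(0)=0$, so $f_0=f$.

Let $\bar\nu_t$ be the unit conormal of $\partial\Sigma_t$ in $\PP$ with $\inn{\bar\nu_t}{\mu_t}>0$. The first variations are
\[
\mathcal A'(t)=\int_{\Sigma_t}H_tf_t+\int_{\partial\Sigma_t}\inn{Y_t}{\mu_t},
\qquad
\mathcal W'(t)=\int_{\partial\Sigma_t}\inn{Y_t}{\bar\nu_t}.
\]
On the boundary, $Y_t$ is tangent to $\PP$, and the projection of $\mu_t$ to $T\PP$ is $u_t\bar\nu_t$, where $u_t=-\inn N{\nu_t}=\inn a{\nu_t}$. Using $\int_{\Sigma_t}f_t=0$, we obtain
\[
\mathcal E'(t)=\int_{\Sigma_t}(H_t-H)f_t+\int_{\partial\Sigma_t}(u_t-\cosh\gamma)\inn{Y_t}{\bar\nu_t}.
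\]
Both differences vanish at $t=0$. With $Y=Y_0$, and a dot denoting $\partial_t|_{t=0}$, this gives
\[
\mathcal E''(0)=\int_\Sigma f\dot H+\int_{\partial\Sigma}\dot u\,\inn Y{\bar\nu_0}.
\]
Since $H$ is constant, the classical formula for the variation of mean curvature \cite{BO} reads $\dot H=Jf$.

It remains to see that $\dot u=0$ on $\partial\Sigma$. Differentiate $\inn{\nu_t}{dx_t}=0$ and $\inn{\nu_t}{\nu_t}=-1$, and also $\inn{\nu_t}{x_t}=0$ if $c=1$. This gives $\dot\nu=\nabla f+SY^\top+cfx$. On $\partial\Sigma$, the relation $\inn YN=0$ gives $\ell\inn Y\mu=-f\cosh\gamma$. By \eqref{eq:bdry} and $c\kappa=\kappa$,
\[
\dot u=\inn a{\dot\nu}=\ell\,\partial_\mu f-\cosh\gamma\,h(\mu,\mu)f+\kappa f
=\ell\,(\partial_\mu f-qf)=0 .
\]
Hence $Q(f,f)=\mathcal E''(0)\le0$.
\end{proof}

\end{document}
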